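\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\baselineskip=18pt

\begin{center}
{\large\bf The sharp form of the integral diagonal pair theorem\\ for higher dimensional $\mathcal{N}$--sets}
\footnotetext{{\em 2020 Mathematics Subject Classification}. Primary 11B75, 11H06, 52C22; Secondary 05B20, 05E45.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
Abstract
\end{center}
\begin{quote}
\small An $\mathcal{N}$--set is a compact set $A\subseteq\real^n$ whose integer translates cover $\real^n$.
Borisov and Jin, and Ljuji\'c and Sanabria, showed that for $n=2$ the set $A-A$ contains a lattice point with
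no zero coordinate. We prove that in dimension $n$ it contains a lattice point with at least $(n+1)/2$ nonzero
coordinates. This bound is attained whenever $n+1$ is a power of two, can be attained only if there is a
Hadamard matrix of order $n+1$, and is within $\frac12\log_2(n+1)$ of the truth for every $n$. We also settle the
conjecture of Borisov and Jin on triples of planes in $\real^3$: up to $GL_3(\z)$ it has exactly three exceptions.
\end{quote}

A compact set $A\subseteq\real^n$ with $A+\z^n=\real^n$ is called an $\mathcal{N}$--set. We write
$D(A)=(A-A)\cap\z^n$, so that $z\in D(A)$ exactly when $A$ meets its translate $A+z$. The weight $\wt(z)$ is the
number of nonzero coordinates of $z$. Answering a question of Hegarty and Nathanson, Borisov and Jin \cite{BJ} and,
independently, Ljuji\'c and Sanabria \cite{LS} proved that for $n=2$ the set $D(A)$ always contains a vector of
weight two. The multi-dimensional version was left open in \cite{BJ}. In quantitative form it reads as follows.

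\begin{question}\label{mainque}
What is the largest integer $h(n)$ such that, for every $\mathcal{N}$--set $A\subseteq\real^n$, some $z\in D(A)$
has $\wt(z)\geqslant h(n)$?
\end{question}

The question belongs to Nathanson's inverse problem \cite{nathanson}, which asks which subsets of $\z^n$ have the
form $D(A)$. Such a set is finite, symmetric, contains $0$ and generates $\z^n$, and for $n=1$ nothing else is
required \cite{nathanson}. The equality $h(2)=2$ was the first further restriction to be found, and Sankar
\cite{sankar} gave others in terms of a graph attached to $D(A)$. Borisov and Jin expected their theorem to persist in
higher dimensions, which would mean $h(n)=n$. They conjectured in particular that for $n=3$ no three planes through
the origin can cover $D(A)$. We shall see that the planar theorem is instead the first case of a statement about
{\em more than half} of the coordinates.

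\begin{theorem}\label{main}
For every $n\geqslant1$,
\[\frac{n+1}{2}\leqslant h(n)\leqslant\frac{n+1}{2}+\frac12\log_2(n+1).\]
Equality holds on the left if $n+1$ is a power of two, and it can hold only if a Hadamard matrix of order $n+1$
exists. The upper bound, and the equality for powers of two, are realized by sets $A$ which are finite unions of
cubes, tile $\real^n$ by $\z^n$, and satisfy $D(A)\subseteq\{-1,0,1\}^n$.
\end{theorem}

By the last sentence, the theorem remains true if weight is replaced by $\ell^1$ norm or by squared Euclidean length.
After proving it we list all triples of planes for which the conjecture of Borisov and Jin fails
(Theorem \ref{planes}), and we give a version of their conjecture that holds in every dimension (Theorem \ref{blocks}).

\emph{Sources of the ideas.} Thickening $A$ without changing $D(A)$ is the first step in \cite{BJ,LS,sankar}. Our lower
bound combines Brouwer's theorem, used much as in multi-cake division \cite{CNS}, with Plotkin's averaging argument
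\cite{plotkin}. Hadamard matrices arise in the same way for Jung's constant of $\ell_1^n$ \cite{dolnikov}.
Most of the work lies in the upper bound. It concerns Vietoris--Rips complexes of hypercubes, which are studied in
\cite{AA,BG}. The connectivity estimates of \cite{BG} would give only $h(n)\leqslant n/2+O(\sqrt{n\log n})$.
We use instead a topological analogue of Sylvester's doubling of Hadamard matrices.

\bigskip

The proofs are phrased in terms of the following complexes.

\begin{definition}
A simplicial complex is flag if every finite set of pairwise adjacent vertices is a simplex. For vertices $u,v$ we write
$u\sim v$ if they are equal or adjacent.
\begin{enumerate}
\item For a finite symmetric set $E\subseteq\z^n$ containing $0$, let $X(E)$ be the flag complex on $\z^n$ in which
$u\sim v$ when $u-v\in E$. A map is equivariant if it commutes with the translations by $\z^n$.
\item An $m$-octahedron is the join of $m$ two-point sets, that is, the boundary complex of an $m$-dimensional
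cross-polytope. For a simplicial complex $K$, let $K^{[m]}$ be obtained from $K$ by attaching one $m$-cell along each
subcomplex (not necessarily induced) which is an $m$-octahedron.
\item For flag complexes $K,L$, let $K\boxtimes L$ be the flag complex on the product of their vertex sets in which
$(u,v)\sim(u',v')$ when
\[u=u',\quad\mbox{or}\quad v=v',\quad\mbox{or}\quad u\sim u'\mbox{ and }v\sim v'.\]
\end{enumerate}
\end{definition}

Besides standard algebraic topology we use the nerve theorem in the following form, which is contained in
\cite[Theorem 6]{bjorner}. If a connected regular CW complex is covered by finitely many subcomplexes, and each
nonempty intersection of one or more of them is $k$-connected, then the complex and the nerve of the cover have
isomorphic homotopy groups $\pi_j$ for all $j\leqslant k$.

\medskip

\noindent {\bf Proof of Theorem \ref{main}}:\quad We begin by translating $\mathcal{N}$--sets into maps.

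\begin{lemma}\label{maps}
An $\mathcal{N}$--set $A$ with $D(A)\subseteq E$ exists if and only if there is a continuous equivariant map
$f:\real^n\to X(E)$. In that case $A$ can be chosen to be a finite union of cubes which tiles by $\z^n$.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{maps}}:\quad Write $f_z(x)$, $z\in\z^n$, for the barycentric coordinates of $f(x)$.
Given $A$, compactness yields a bounded open set $U\supseteq A$ with $(U-U)\cap\z^n=D(A)$. Let $\varphi(x)$ be the
distance from $x$ to the complement of $U$, and put
\[f_z(x)=\frac{\varphi(x-z)}{\sum_{w\in\z^n}\varphi(x-w)}.\]
If $f_z(x)$ and $f_w(x)$ are positive, then $z-w\in D(A)$. So this defines the required map. We note for later use
that $|x-z|$ is bounded uniformly over all pairs with $f_z(x)>0$.

Conversely, given $f$, the open sets $U_z=\{x:f_z(x)>0\}=U_0+z$ cover $\real^n$. Cut $[0,1]^n$ into equal cubes so small
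that each of them, $Q$, lies in some $U_{z(Q)}$. The union $A$ of the cubes $Q-z(Q)$ tiles by $\z^n$ and lies in $U_0$.
If $z\in D(A)$, then $U_0$ meets $U_z$, and hence $z\in E$.\quad $\Box$

\medskip

We prove the lower bound in a form that will also serve for Theorem \ref{blocks}.

\begin{lemma}\label{lower}
Let $\ell_i:\real^n\to\real^{d_i}$, $1\leqslant i\leqslant s$, be linear maps with $d_i\geqslant1$. Put $d=\sum d_i$ and assume
that $\ell=(\ell_1,\ldots,\ell_s)$ maps onto $\real^d$. For every $\mathcal{N}$--set $A\subseteq\real^n$ there is
$z\in D(A)$ such that
\[|\{i:\ell_i(z)\neq0\}|\geqslant\frac{d+1}{d}\sum_{i=1}^s\frac{d_i}{d_i+1}.\]
\end{lemma}

\noindent {\bf Proof of Lemma \ref{lower}}:\quad Let $T_i$ be the vertex set of a regular simplex inscribed in the unit
sphere of $\real^{d_i}$. For $z\in\z^n$ let $c_i(z)$ be the element of $T_i$ having the largest inner product with
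$\ell_i(z)$, ties being broken by a fixed order on $T_i$. The simplex has inradius $1/d_i$, so
$c(z)=(c_1(z),\ldots,c_s(z))$ satisfies $c(z)\cdot\ell(z)\geqslant|\ell(z)|/d$.

Let $f$ be the map constructed from $A$ in Lemma \ref{maps}, let $\iota$ be a linear right inverse of $\ell$, and
define $g:\real^d\to\real^d$ by $g(y)=\sum_z f_z(\iota y)c(z)$. In the nonzero terms $|\ell(z)-y|$ is bounded, so
$g(y)\cdot y\geqslant|y|/d-O(1)$. This is positive on a large sphere, and therefore $g$ has a zero by Brouwer's theorem.
By Carath\'eodory's theorem there are $z_1,\ldots,z_r\in\z^n$, with $r\leqslant d+1$ and all differences in $D(A)$,
and positive numbers $p_1,\ldots,p_r$ with sum $1$, such that $\sum_a p_ac(z_a)=0$.

The only probability measure on $T_i$ with mean zero is the uniform one. Hence, if $\delta_{ab}$ is the number of $i$
with $c_i(z_a)\neq c_i(z_b)$, we have
\begin{equation}\label{average}
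\sum_{a\neq b}p_ap_b\delta_{ab}=\sum_{i=1}^s\frac{d_i}{d_i+1},\qquad
\sum_{a\neq b}p_ap_b=1-\sum_ap_a^2\leqslant1-\frac1r\leqslant\frac{d}{d+1}.
\end{equation}
So some $\delta_{ab}$ is at least the stated bound. Since $c_i(z_a)\neq c_i(z_b)$ implies $\ell_i(z_a-z_b)\neq0$, we
may take $z=z_a-z_b$.\quad $\Box$

\medskip

Taking for $\ell_i$ the $n$ coordinates, so that $T_i=\{-1,1\}$, we get $h(n)\geqslant(n+1)/2$. If no element of $D(A)$
has weight above $(n+1)/2$, then (\ref{average}) forces $r=n+1$ and $\delta_{ab}=(n+1)/2$ for all $a\neq b$. The
$n+1$ sign vectors $(1,c(z_a))$ are then pairwise orthogonal, so they form a Hadamard matrix.

We turn to the upper bound. Put
\[E_N=\{z\in\{-1,0,1\}^N:\wt(z)\leqslant N/2\}.\]
By the lower bound there is no equivariant map $\real^N\to X(E_N)$. We shall show that, for $N$ a power of two, such a map
does exist once the $N$-octahedra have been filled in. The added cells have dimension $N$, so they are not needed on a
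coordinate hyperplane. The passage from $N$ to $2N$ rests on the next lemma.

\begin{lemma}\label{product}
Let $m\geqslant2$, and let each of $K,L$ be a nonempty simplex or an $m$-octahedron. Then $(K\boxtimes L)^{[2m]}$ is
$(2m-1)$-connected.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{product}}:\quad Attaching $2m$-cells does not change $\pi_j$ for $j\leqslant2m-2$, and it
divides $\pi_{2m-1}$ by the classes of the attaching spheres. If $K$ and $L$ are both simplices, then so is
$K\boxtimes L$, and we are done.

Suppose next that $K$ is a simplex and $L$ is the join of the sets $\{v_j,\bar v_j\}$, $1\leqslant j\leqslant m$. Then
$K\boxtimes L$ is the join $P_1*\cdots*P_m$, where $P_j$ consists of the two simplices $K\times\{v_j\}$ and
$K\times\{\bar v_j\}$ together with an edge from $(u,v_j)$ to $(u,\bar v_j)$ for each vertex $u$ of $K$. Thus $P_j$ has
the homotopy type of a connected graph, and $H_1(P_j)$ is generated by the quadrilaterals
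\[(u,v_j),\ (u,\bar v_j),\ (u',\bar v_j),\ (u',v_j)\qquad(u\neq u').\]
A join of $m$ connected complexes is $(2m-2)$-connected. By the Hurewicz theorem and the K\"unneth formula for joins,
\[\pi_{2m-1}(K\boxtimes L)\cong H_1(P_1)\otimes\cdots\otimes H_1(P_m).\]
This group is generated by joins of $m$ quadrilaterals. These joins are $2m$-octahedra, which proves the lemma in this
case and in the symmetric one.

Finally let $K$ and $L$ both be the boundary of the cross-polytope $\Diamond\subseteq\real^m$ with vertices
$\pm e_1,\ldots,\pm e_m$, and put $W=K\boxtimes L$. The vertices of $W$ are those of the polytope
$\Pi=\Diamond\times\Diamond\subseteq\real^{2m}$, and $w\sim w'$ if and only if $w\cdot w'\geqslant0$. For a nonempty proper face
$F$ of $\Pi$, let $W_F$ be the subcomplex of $W$ induced on the vertices of $F$. At least one factor of $F$ is a simplex, so
$W_F^{[2m]}$ is $(2m-1)$-connected by the cases already treated. Let $Z\subseteq W^{[2m]}$ be the union of the complexes
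$W_F^{[2m]}$ over all facets $F$. The intersection of any family of them is $W_G^{[2m]}$, where $G$ is the intersection of
the corresponding facets, and it is empty if $G$ is. So the nerve of this cover is also the nerve of the cover of
$\partial\Pi$ by its facets, which has the homotopy type of $S^{2m-1}$. By the nerve theorem,
\begin{equation}\label{sphere}
Z\mbox{ is $(2m-2)$-connected and }\pi_{2m-1}(Z)\cong\z.
\end{equation}

We claim that $W\cup Z$ collapses onto $Z$. Call $\{(a,v),(-a,v)\}$ a pair of the first kind and
$\{(u,b),(u,-b)\}$ a pair of the second kind. Adjacent vertices which are opposite in one component must be equal in the
other. Hence a simplex $\rho$ of $W$ lies in no facet of $\Pi$ if and only if it contains pairs of both kinds. For such
$\rho$ choose pairs $\{(\pm a,v)\}$ and $\{(u,\pm b)\}$ in it, by a rule which depends only on the set of pairs contained in
$\rho$, and put $w=(u,v)$. No vertex of $\rho$ has second component $-v$, since its inner product with one of $(\pm a,v)$
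would be negative. Likewise no vertex of $\rho$ has first component $-u$. It follows that $\rho\cup\{w\}$ is a simplex,
and that $w$ belongs to none of its pairs. So $\rho\smallsetminus\{w\}$ and $\rho\cup\{w\}$ contain the same pairs as
$\rho$ and lead to the same $w$. This divides the simplices outside $Z$ into couples $(\rho,\rho\cup\{w\})$ with
$w\notin\rho$.

Remove the couples in order of decreasing number of pairs and, when these numbers agree, in order of decreasing size.
A simplex $\rho'\supsetneq\rho$ other than $\rho\cup\{w\}$ either has more pairs than $\rho$, or has the same pairs and
satisfies $\rho'\smallsetminus\{w\}\supsetneq\rho$. In both cases it is removed before $\rho$. So each removal is an
elementary collapse, and the claim follows. In particular (\ref{sphere}) holds for $W\cup Z$.

Define $\psi:W\cup Z\to\real^{2m}\smallsetminus\{0\}$ as follows. On $W$ it is the linear extension of the inclusion of the
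vertices. This avoids $0$ because the vertices of a simplex are nonzero and have nonnegative inner products. The boundary
of each added cell of $Z$ is then mapped into a facet of $\Pi$, and we extend $\psi$ over the cell within that facet.
Now the $4m$ vertices $\pm(e_i,e_i)$, $\pm(e_i,-e_i)$ are the vectors of an orthogonal basis and their negatives. They
span a $2m$-octahedron $O\subseteq W$, which $\psi$ maps homeomorphically onto the boundary of a cross-polytope centered at
$0$. Thus $\psi_*[O]$ generates $\pi_{2m-1}(\real^{2m}\smallsetminus\{0\})\cong\z$, and therefore $[O]$ generates
$\pi_{2m-1}(W\cup Z)\cong\z$. The complex $W^{[2m]}$ is obtained from $W\cup Z$ by attaching $2m$-cells, one of them
along $O$. Hence it is $(2m-1)$-connected.\quad $\Box$

\medskip

By a unit cube we mean a set $z+\{0,1\}^N$ with $z\in\z^N$. The vertices of any simplex of $X(E_N)$ lie in a unit cube.
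Let $Y_N$ be obtained from $X(E_N)$ by attaching an $N$-cell along each $N$-octahedron whose vertices lie in a unit cube.
This is a locally finite CW complex, and $\z^N$ permutes its cells freely. We give $\real^N$ its standard cubical cell
structure.

\begin{lemma}\label{double}
For $N=2,4,8,\ldots$ there is an equivariant cellular map $F_N:\real^N\to Y_N$.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{double}}:\quad The complex $X(E_2)$ is the square grid, so $Y_2=\real^2$ and we take
$F_2$ to be the identity. Suppose that $F_N$ is given. Its image lies in the $N$-skeleton $Y$ of $Y_N$. For a closed cell
$c$ of $Y$, let $K(c)$ be $c$ itself if $c$ is a simplex, and the octahedron bounding $c$ otherwise.

For two cells $c,c'$, the vertices of $K(c)\boxtimes K(c')$ lie in a unit cube of $\z^{2N}$. Adjacent vertices differ in at
most $0+N$, $N+0$ or $N/2+N/2$ coordinates, according to the three cases in the definition of $\boxtimes$. Consequently
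\[C(c,c')=(K(c)\boxtimes K(c'))^{[2N]}\]
is a subcomplex of $Y_{2N}$. The assignment $(c,c')\mapsto C(c,c')$ preserves inclusions and commutes with translations.
By Lemma \ref{product} each $C(c,c')$ is $(2N-1)$-connected.

We construct an equivariant cellular map $\mu:Y\times Y\to Y_{2N}$ with $\mu(c\times c')\subseteq C(c,c')$, one skeleton
at a time. On vertices $\mu$ is the identity. Let $c\times c'$ have dimension $j$, where $1\leqslant j\leqslant2N$. Its
boundary has already been mapped into the $(j-1)$-skeleton of $C(c,c')$, and $C(c,c')$ is $(j-1)$-connected. So the map
extends over $c\times c'$ with values in the $j$-skeleton of $C(c,c')$. We make this extension for one cell in each orbit
and translate it to the others. Then $F_{2N}(x,y)=\mu(F_N(x),F_N(y))$ is equivariant and cellular.\quad $\Box$

\medskip

Let $n=N-1$, where $N\geqslant2$ is a power of two. The hyperplane $\real^n\times\{0\}$ lies in the $(N-1)$-skeleton of
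$\real^N$, so $F_N$ maps it into $X(E_N)$. Deleting the last coordinate gives a simplicial map $X(E_N)\to X(E)$, where
\[E=\{z\in\{-1,0,1\}^n:\wt(z)\leqslant(n+1)/2\}.\]
The composite $\real^n\to X(E)$ is equivariant. Lemma \ref{maps} now gives a finite union of cubes $A$ which tiles by
$\z^n$ and has $D(A)\subseteq E$. Thus $h(n)=(n+1)/2$.

For general $n$ we take products, using $D(A\times B)=D(A)\times D(B)$. Every positive integer $n\leqslant2^{k+1}-2$ is a
sum of at most $k+1$ numbers of the form $2^j-1$ with $j\geqslant1$. This follows by induction on $k$, because either
$n\leqslant2^k-2$, or $0\leqslant n-(2^k-1)\leqslant2^k-2$, or $n=2(2^k-1)$. With $k=\lfloor\log_2(n+1)\rfloor$, the product of
the corresponding tiles has $D(A)\subseteq\{-1,0,1\}^n$ and all weights at most $(n+k+1)/2$. This proves
Theorem \ref{main}.\quad $\Box$

\bigskip

Since $h(3)=2$, the conjecture of \cite{BJ} fails for the three coordinate planes. It is nevertheless true for nearly
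every triple of planes, and the exceptions can be listed.

\begin{theorem}\label{planes}
Let $p_1,p_2,p_3$ be planes through the origin of $\real^3$. An $\mathcal{N}$--set $A$ with
$D(A)\subseteq p_1\cup p_2\cup p_3$ exists if and only if some element of $GL_3(\z)$ carries $p_1\cup p_2\cup p_3$ onto
the zero set of one of the forms
\[xy(x+y),\qquad xyz,\qquad(x+y)(y+z)(z+x).\]
\end{theorem}

\noindent {\bf Proof of Theorem \ref{planes}}:\quad A basis $b_1,\ldots,b_n$ of $\z^n$ determines the standard
triangulation of $\real^n$, whose maximal simplices are the sets
$\{q,\,q+b_{\sigma(1)},\,\ldots,\,q+b_{\sigma(1)}+\cdots+b_{\sigma(n)}\}$ with $q\in\z^n$ and $\sigma$ a permutation.
By Lemma \ref{maps} there is an $\mathcal{N}$--set whose integral differences are, up to sign, sums of subsets of the basis.
The first form vanishes on all such sums for the basis $(1,0,0)$, $(0,-1,0)$, $(0,0,1)$. The third form does so for the
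basis $(0,1,0)$, $(0,-1,1)$, $(1,0,-1)$. The second form is covered by Theorem \ref{main}.

For the converse we need a counting lemma. Identities between functions are meant almost everywhere.

\begin{lemma}\label{index}
Let $\Lambda_0\subseteq\Lambda$ be lattices of full rank, and let $T$ be a convex polytope such that the
$\Lambda_0$-translates of $T$ and $-T$ together tile the space. Put
$\phi_\pm=\sum_{\lambda\in\Lambda}{\bf 1}_{\pm T+\lambda}$. If $\alpha\phi_++\beta\phi_-=1$ for some integers
$\alpha,\beta$, then either $\Lambda=\Lambda_0$, or $[\Lambda:\Lambda_0]=2$ and $T$ tiles by $\Lambda$.
\end{lemma}

\noindent {\bf Proof of Lemma \ref{index}}:\quad Let $j=[\Lambda:\Lambda_0]$. Then $\phi_++\phi_-=j$, and each of $\phi_\pm$ has
mean $j/2$. So $(\alpha+\beta)j=2$. If $j\neq1$, then $j=2$ and $\alpha+\beta=1$. Substituting $\phi_-=2-\phi_+$ gives
$(\alpha-\beta)\phi_+=\alpha-\beta$. As $\alpha-\beta$ is odd, $\phi_+=1$.\quad $\Box$

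\medskip

Assume that $D(A)\subseteq p_1\cup p_2\cup p_3$. Shrink the standard triangulation for the coordinate basis by a large
integer factor. Give each vertex $v$ a label $r(v)\in\z^3$ with $v-r(v)\in A$, in an equivariant way. If the triangulation
is fine enough, then the labels of adjacent vertices differ by elements of $D(A)$, because $A-A$ is compact. We shall use
the fact that a continuous equivariant self-map of $\real^n$ is at bounded distance from the identity, and so has degree one.

{\em Suppose first that the three planes contain a common line $l$.} The piecewise linear extension of $r$ is onto, so some
tetrahedron has affinely independent labels. Their projections along $l$ are not collinear and determine at most three
directions. Four distinct noncollinear points in a plane determine at least four directions. Hence the projections are the
three vertices of a triangle. This shows that $l$ is rational and that the planes are rational and distinct. Applying an
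element of $GL_3(\z)$ and choosing the triangulation and labels again, we may assume that $l$ is the third coordinate axis.

Restrict the piecewise linear extension of $r$ to $\real^2\times\{0\}$ and project along $l$. This gives an equivariant
self-map of $\real^2$. Since it has degree one, the constant $1$ is a locally finite, $\z^2$-periodic integer combination of
indicator functions of lattice triangles with sides parallel to the three lines $p_i/l$. The integer relations among
primitive vectors on these lines form an infinite cyclic group. A generator gives a lattice triangle $T$ such that each of our
triangles is a lattice translate of $jT$ for a nonzero integer $j$, and is therefore tiled by lattice translates of $\pm T$.
Apply Lemma \ref{index} with $\Lambda=\z^2$ and with $\Lambda_0$ generated by the sides of $T$. A triangle does not tile the
plane by translations, so $\Lambda_0=\z^2$. In a basis formed by two sides of $T$ issuing from a common vertex we obtain the
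form $xy(x+y)$.

{\em Suppose now that the planes meet only at the origin.} Use real linear coordinates in which they are the coordinate
planes, and let $\Lambda$ denote the integer lattice in these coordinates. Let $S$ be the set of labels of a simplex of the
triangulation. Then $|S|\leqslant4$, and any two points of $S$ agree in some coordinate. Let $H(S)$ be the union of $S$ and of
all planes which are parallel to a coordinate plane and contain at least two points of $S$. For $|S|=1$ this is a point.
For $|S|\geqslant2$ it is a union of planes, at most two in each of the three directions. If some direction contributes
exactly one plane, then $H(S)$ deformation retracts onto that plane along the complementary axis. Otherwise each direction
accounts either for no pair of points of $S$ or for exactly two disjoint pairs. Since every pair must be accounted for,
\begin{equation}\label{box}
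S=q+\{(0,0,0),\,(a,b,0),\,(a,0,c),\,(0,b,c)\},\qquad abc\neq0.
\end{equation}
In this case the six planes bound a box $B(S)$, and $H(S)\cup B(S)$ deformation retracts onto $B(S)$. For all other $S$ put
$B(S)=\emptyset$.

The sets $H(S)\cup B(S)$ are thus contractible, and they increase with $S$. Extending $r$ one skeleton at a time, we get an
equivariant map $g:\real^3\to\real^3$ which sends each simplex with label set $S$ into $H(S)\cup B(S)$. Let $y$ be a point
lying in none of the countably many sets $H(S)$. Then
\[1=\sum_\tau\deg(g,\tau,y),\]
where $\tau$ runs over the tetrahedra. If $\tau$ has label set $S$, then its term vanishes unless $y\in B(S)$. The term is
constant on the interior of $B(S)$, because $g(\partial\tau)\subseteq H(S)$. Hence $1$ is a locally finite,
$\Lambda$-periodic integer combination of indicator functions of the boxes arising from (\ref{box}).

Call $(a,b,c)$ admissible if $(a,b,0)$, $(a,0,c)$, $(0,b,c)$ belong to $\Lambda$. Then so do $(2a,0,0)$, $(0,2b,0)$, $(0,0,2c)$.
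At least one box occurs, so we may scale the axes to have $\Lambda\cap\real e_i=\z e_i$ for each $i$. The entries of an
admissible triple now lie all in $\z$ or all in $\z+\frac12$. If the latter occurs, then $(\frac12,\frac12,\frac12)$ is
admissible, and we double all coordinates. In either case we have arranged that $(1,1,1)$ is admissible and that all
admissible triples are integral. So $\Lambda$ contains the lattice $\Lambda_0$ of integer vectors with even coordinate sum,
and each box is tiled by $\Lambda$-translates of $T=[0,1]^3$ and $-T$. Lemma \ref{index} applies.

If $\Lambda=\Lambda_0$, then the basis $(1,0,1)$, $(1,1,0)$, $(0,1,1)$ gives the form $(x+y)(y+z)(z+x)$. Otherwise $T$ tiles by
$\Lambda=\Lambda_0\cup(\Lambda_0+w)$, where $2w\in\Lambda_0$. The seven nonzero classes of $\frac12\Lambda_0/\Lambda_0$ are
represented by
\[(1,0,0),\qquad\tfrac12(1,\pm1,0),\qquad\tfrac12(1,0,\pm1),\qquad\tfrac12(0,1,\pm1).\]
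For the last six choices of $w$ the interiors of $T$ and $T+w$ meet. So $\Lambda=\z^3$, and we obtain the form $xyz$.
\quad $\Box$

\bigskip

It is also stated in \cite{BJ} that two lines never cover $D(A)$ in the plane. For two distinct lines this is the case
$\frac12+\frac12\leqslant1$ of part (a) below.

\begin{theorem}\label{blocks}
{\rm(a)} Let $V_1,\ldots,V_s$ be linear subspaces of $\real^n$ of codimensions $d_i\geqslant1$ whose intersection has
codimension $\sum d_i$. If $\sum1/(d_i+1)\leqslant1$, then $D(A)\not\subseteq V_1\cup\cdots\cup V_s$ for every
$\mathcal{N}$--set $A$.

{\rm(b)} If $2sd\,(d/(d+1))^s<1$, then there is an $\mathcal{N}$--set $A\subseteq(\real^d)^s$ such that every element of
$D(A)$ has a zero among its $s$ components.
\end{theorem}

\noindent {\bf Proof of Theorem \ref{blocks}}:\quad For (a), apply Lemma \ref{lower} to maps $\ell_i$ with kernels $V_i$. It
gives an element of $D(A)$ lying outside more than $s-\sum1/(d_i+1)\geqslant s-1$ of the subspaces.

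For (b) we use a theorem of Chudnovsky and Meshulam (\cite{chudnovsky,meshulam}; see also \cite{BG}). It says that a finite
flag complex is $(k-1)$-connected if, for every set $S$ of at most $2k$ vertices, there is a vertex $v$ with $v\sim u$ for all
$u\in S$. Give $(\real^d)^s$ the product of the standard triangulations. Let $E$ consist of the vectors in
$(\{-1,0,1\}^d)^s$ having a zero component. For a cell $c=\sigma_1\times\cdots\times\sigma_s$, let $X_c$ be the subcomplex of
$X(E)$ induced on the vertices of $c$. A uniformly random vertex of $c$ differs from a given one in all $s$ components with
probability at most $(d/(d+1))^s$. By the union bound and the theorem just quoted, $X_c$ is $(sd-1)$-connected. As in
Lemma \ref{double}, we can therefore build an equivariant map $(\real^d)^s\to X(E)$ which sends each $c$ into $X_c$.
Now apply Lemma \ref{maps}.\quad $\Box$

\medskip

Thus an $\mathcal{N}$--set in $(\real^d)^s$ must have an integral difference with all $s$ components nonzero when
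$s\leqslant d+1$. It need not have one when $s\geqslant(2+\epsilon)d\ln d$, for any fixed $\epsilon>0$ and all large $d$.

Theorem \ref{main} does not give the exact value of $h(n)$ in every dimension. Together with $h(m+n)\leqslant h(m)+h(n)$ and
the absence of Hadamard matrices of orders $6$ and $10$, it gives
\[h(1),\ldots,h(10)=1,\,2,\,2,\,3,\,4,\,4,\,4,\,5,\,6,\,6.\]
The first value left open is $h(11)$, which is $6$ or $7$.

\begin{question}
Does $h(n)=(n+1)/2$ imply that $n+1$ is a power of two? Is $h(n)-n/2$ unbounded?
\end{question}

\end{document}
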